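\documentclass[twocolumn,pra,aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ot}{\otimes}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bl}{{\bm\lambda}}

\begin{document}

\title{On distilling secure key from the phase of a private state:\\
a factor of two from almost key-undistillable shields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Horodecki, \'Cwikli\'nski, Rutkowski and Studzi\'nski gave a protocol that distills key from both the key part and the shield of a private state, and asked whether it is optimal. We show that it is not. We give a protocol that reads the phase of the key part instead of its value. For private states with a $d\ot d$ key part it can reach the rate $(2-o(1))\log d$ while the earlier protocol stays arbitrarily close to $\log d$, and a strict gap occurs for every $d\ge2$. The factor of two is a threshold. If $n$ copies of a private state give more than $2n\log d+2$ secret bits, then the key of its conditional states is bounded below by a positive constant that does not depend on the shield. The examples rest on a new upper bound on the two-way distillable key. It also shows that $(1+\sqrt k)/(2k)$ is the exact threshold above which the overlap with a $k$-dimensional private state guarantees a key rate independent of the shield.
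\end{abstract}

\maketitle

A bipartite state holds a perfectly secure key in a given pair of registers exactly when it is a \emph{private state} \cite{HHHO05,HHHO09},
\begin{equation}
\gamma=\frac1d\sum_{i,j=0}^{d-1}\ket{ii}\bra{jj}_{AB}\ot U_i\sigma_{A'B'}U_j^\dagger .
\label{eq:private}
\end{equation}
Here $AB$ is the key part, $A'B'$ is the shield, $\sigma$ is a state and the $U_i$ are unitary. Private states are the targets of key distillation, so their own distillable key $K_D(\gamma)$ is a basic quantity. It is at least $\log d$, and $\gamma$ is called \emph{irreducible} when equality holds.

Horodecki, \'Cwikli\'nski, Rutkowski and Studzi\'nski \cite{HCRS} found the first protocol that also draws key from the shield. With $\sigma_i=U_i\sigma U_i^\dagger$ and $\widetilde\sigma=\sigma_0\ot\cdots\ot\sigma_{d-1}$, they proved
\begin{align}
K_D(\gamma)&\ge\log d+\tfrac1d K_D(\widetilde\sigma),\label{eq:old}\\
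K_D(\gamma)&\le\log d+\tfrac1d E_r^\infty(\widetilde\sigma),\label{eq:oldup}
\end{align}
where $E_r^\infty$ is the regularized relative entropy of entanglement. They considered it plausible that \eqref{eq:old} is an equality and left this open. Entangled key-undistillable states have since been found \cite{OpenAI,Faisal,Blakaj}, so the two bounds can differ even when the first one reads $\log d$. To our knowledge, \eqref{eq:old} has not been improved.

The idea behind our improvement is as follows. The protocol of \cite{HCRS} starts by measuring the key part in the computational basis. This destroys the conjugate observable, the \emph{phase} of the key part, which can tell Alice and Bob what state the shield is in. Suppose that the shield is a private state with $\log k$ bits of key with a small probability $\beta$, that it is noise otherwise, and that the phase says which. Reading the phase costs about $\beta\log(1/\beta)$ ebits of the key part and returns $\beta\log k$ secret bits. We show that, without the phase, such a shield can be almost useless for $\beta$ as large as $1/(2\sqrt k)$. Each ebit spent then returns almost two secret bits.

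Our main result has two parts. First, every private state satisfies
\begin{equation}
K_D(\gamma)\ge\log d-H(p)+K_D(\check\gamma),
\label{eq:new}
\end{equation}
where $p$ is the distribution of the phase and $\check\gamma$ is the shield together with the measured phase. Second, for all $\eta,\epsilon>0$ there are private states with
\begin{equation}
K_D(\widetilde\sigma)\le\epsilon,\qquad K_D(\gamma)\ge(2-\eta)\log d ,
\label{eq:gap}
\end{equation}
and the new protocol achieves this rate. So \eqref{eq:old} can miss almost half of the key, and an unbounded number of bits. For these states it is the upper bound \eqref{eq:oldup} that is nearly tight.

The hard part is the first inequality in \eqref{eq:gap}. It cannot come from $E_r^\infty$, since \eqref{eq:oldup} forces $E_r^\infty(\widetilde\sigma)$ to be large. We prove it by building an explicit attack on an arbitrary two-way protocol.

The closest recent work is that of Blakaj \emph{et al.}~\cite{Blakaj}. For a certified family of key-undistillable states they bound the overlap with a $k$-dimensional private state by
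\begin{equation}
\beta_k=\frac{1+\sqrt k}{2k},
\label{eq:beta}
\end{equation}
and they bound $K_D$ by twice the regularized relative entropy to that family. They show that $\beta_k$ is optimal for a fixed-basis relaxation of their constraints. We show that it is attained by states whose full two-way key is arbitrarily small. Locking of two-way rates by a classical bit \cite{Lock} is a related effect, which we do not use. Our examples have arbitrarily small key on the shield, but we do not prove that it vanishes. Whether $K_D(\widetilde\sigma)=0$ forces irreducibility remains open.

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:main} gives the protocol and the separation. Section~\ref{sec:shield} constructs the shields and bounds their key. Section~\ref{sec:zero} shows that the constants $\beta_k$ and $2$ are thresholds, and Section~\ref{sec:disc} lists open problems. Full proofs are in the appendices.

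\section{Private states and their attacked versions}
\label{sec:def}

All spaces are finite dimensional and logarithms are base two. We write $H$ for the entropy and $h$ for the binary entropy. The distillable key $K_D$ is the best rate at which two-way local operations and classical communication (LOCC) produce private states with vanishing error. Eve holds a purification. A state is \emph{key-undistillable} if $K_D=0$.

\begin{definition}
The states $\sigma_i$ are the \emph{conditional states} of the private state \eqref{eq:private}. Its \emph{privacy test} \cite{HHHO09,WTB} is the projector
\begin{equation}
\Pi=\frac1d\sum_{i,j}\ket{ii}\bra{jj}\ot U_iU_j^\dagger ,
\end{equation}
and $d$ is the \emph{dimension} of the test. A state $\rho$ passes the test with probability $\tr\Pi\rho$. In particular $\tr\Pi\gamma=1$.
\end{definition}

Let $\omega=e^{2\pi{\rm i}/d}$. For $z\in\mathbb Z_d$ put
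\begin{equation}
\ket{\Phi_z}=\frac1{\sqrt d}\sum_i\omega^{zi}\ket{ii},\qquad
V_z=\frac1d\sum_i\omega^{-zi}U_i .
\end{equation}
Then $\gamma=\sum_{z,z'}\ket{\Phi_z}\bra{\Phi_{z'}}\ot V_z\sigma V_{z'}^\dagger$. If Alice and Bob measure the key part in the Fourier basis, the sum of their outcomes is the phase $z$.

\begin{definition}
The \emph{key-attacked} state $\hat\gamma$ \cite{HCRS} and the \emph{phase-attacked} state $\check\gamma$ are
\begin{align}
\hat\gamma&=\frac1d\sum_i\proj{ii}\ot\sigma_i,\\
\check\gamma&=\sum_z\proj{zz}\ot V_z\sigma V_z^\dagger .
\end{align}
The distribution of the phase is $p_z=\tr V_z\sigma V_z^\dagger$.
\end{definition}

\begin{example}[Bell private states \cite{CF}]
\label{ex:bell}
Let $P_0,\dots,P_{d-1}$ be orthogonal projectors, possibly zero, that sum to the identity and commute with $\sigma$. The choice $U_i=\sum_z\omega^{zi}P_z$ gives $V_z=P_z$ and
\begin{equation}
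\gamma=\sum_z\proj{\Phi_z}\ot P_z\sigma P_z .
\label{eq:bell}
\end{equation}
All conditional states equal $\sigma$, so the rate \eqref{eq:old} is $\log d+K_D(\sigma)$.
\end{example}

\section{The main result: Distilling key by reading the phase}
\label{sec:main}

\begin{theorem}
\label{th:protocol}
Every private state with a $d\ot d$ key part satisfies
\begin{equation*}
K_D(\gamma)\ge\log d+\max\Big\{\frac{K_D(\widetilde\sigma)}{d},\;K_D(\check\gamma)-H(p)\Big\}.
\end{equation*}
\end{theorem}

The first entry of the maximum is \eqref{eq:old}. The second is achieved by the following variant of the hashing protocol \cite{BDSW}. It acts on $n$ copies and uses a set $T\subseteq\mathbb Z_d^n$ of typical phases, together with a partition of $\mathbb Z_d^n$ into cells of equal size. The labels $u,v\in\mathbb Z_d^n$ refer to the Fourier bases of the key parts of Alice and Bob.
\begin{enumerate}
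\item Alice measures only which cell $c$ contains $u$, and announces $c$.
\item Bob measures only the following function $\hat z$ of $v$, and announces it. Its value is the unique $z'\in T$ with $z'-v\in c$, or a failure symbol if there is no unique such $z'$.
\item Alice coherently relabels $u$ by its position in $c$. Bob relabels $v$ by the position of $\hat z-v$ in $c$.
\item They measure these registers to obtain the first part of the key.
\item They attach $\hat z$ to the shields and run a nearly optimal key distillation protocol for $\check\gamma$.
\end{enumerate}

\begin{proof}[Sketch of the proof]
If there are slightly more than $2^{nH(p)}$ cells, Bob almost surely finds the true phase. The key part is then maximally entangled on one cell, and the shields are in the state $\check\gamma^{\ot n}$. See Appendix~\ref{app:main}.
\end{proof}

The next theorem shows how much the second entry can gain.

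\begin{theorem}
\label{th:gap}
(a) For every $\eta\in(0,1)$ there is $d_0$ with the following property. For every $d\ge d_0$ and every $\epsilon>0$ there is a private state with a $d\ot d$ key part such that $K_D(\widetilde\sigma)\le\epsilon$ and
\begin{equation}
(2-\eta)\log d\le K_D(\gamma)\le2\log d .
\end{equation}
The protocol above achieves the lower bound. Moreover, with probability at least $1-\eta$, a single copy gives a perfect key with $M\ge d^{\,2-\eta}$ values, where $M$ does not depend on $\epsilon$.

(b) For every $d\ge2$ and every $\epsilon>0$ there is a private state with a $d\ot d$ key part such that $K_D(\widetilde\sigma)\le\epsilon$ and $K_D(\gamma)>\log d+\frac1{20}$.
\end{theorem}

Thus the protocol of \cite{HCRS} is suboptimal for every dimension of the key part, including private bits. Both parts of the theorem use Bell private states whose shields we now describe.

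\section{Almost key-undistillable shields}
\label{sec:shield}

Fix integers $k,m\ge2$, write $[k]=\{1,\dots,k\}$, and set
\begin{equation}
f=\frac1{1+\sqrt k},\qquad \kappa=k\big(1+(k-1)f^2\big).
\end{equation}
Alice holds a $k$-dimensional system $X$ and $m$-dimensional systems $C_1,\dots,C_k$. Bob holds copies $Y$ and $C_1',\dots,C_k'$ of these. Let $F_x$ swap $C_x$ with $C_x'$, and let $\pi=\pi_C\ot\pi_{C'}$ be the maximally mixed state of all the systems $C_x,C_x'$. Define
\begin{align}
\tau&=\frac1\kappa\Big[\sum_x\proj{xx}+f\sum_{x\ne y}\ket{xx}\bra{yy}\nonumber\\
&\qquad\qquad+f^2\sum_{x\ne y}\proj{xy}\Big],\\
\rho_{k,m}&=U(\tau\ot\pi)U^\dagger,\qquad U=\sum_x\proj x_X\ot F_x .
\label{eq:rho}
\end{align}
The vector $\ket\Phi=k^{-1/2}\sum_x\ket{xx}$ is an eigenvector of $\tau$. Since $1+(k-1)f=\sqrt k$ and $\kappa=2k\sqrt k/(1+\sqrt k)$, its eigenvalue is $\sqrt k/\kappa=\beta_k$. Hence
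\begin{equation}
\rho_{k,m}=\beta_k\,\gamma_{k,m}+(1-\beta_k)\,\rho^\perp_{k,m},
\label{eq:split}
\end{equation}
where $\gamma_{k,m}=U(\proj\Phi\ot\pi)U^\dagger$ is a private state with $\log k$ bits of key. Its privacy test $\Pi=U(\proj\Phi\ot I)U^\dagger$ annihilates the state $\rho_{k,m}^\perp$.

\begin{theorem}
\label{th:small}
For all $k,m\ge2$,
\begin{equation}
K_D(\rho_{k,m})\le\frac{22\,k\,(k+2^k)}{m}.
\end{equation}
\end{theorem}

\begin{proof}[Sketch of the proof]
The distribution of $X$ and $Y$ has a hidden variable $\lambda$ that makes them independent. An adversary who knew $\lambda$ could guess any bit on which Alice and Bob agree. Eve cannot learn $\lambda$. However, for each real function of $\lambda$ she has an observable whose second moment is no larger than that of the function, and these observables depend linearly on the function. This is enough to guess the bit.

The comparison holds only for measurements that ignore the coherences $\ket{xx}\bra{yy}$. Those coherences carry the swaps $F_xF_y$, so their partial transpose has trace norm $O(m^{-2})$. We include this error in one operator inequality that survives tensor powers. The complete argument is in Appendix~\ref{app:shield}.
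\end{proof}

Several ingredients of this proof have precedents. Comparing Eve with an auxiliary variable that she cannot simulate goes back to \cite{GA} and underlies the bound information of \cite{PGR}. For measured qubits and a quantum Eve, the absence of key beyond the advantage distillation threshold was shown in \cite{SBE,Senthilkumar}. Linear, non-positive simulations with a dominated second moment appear in \cite{ZW}. Hiding coherences behind swaps and partial transposition follows \cite{EW,HHHO05,BCHW}. Passing a two-sided operator inequality to tensor powers is also a step in \cite{Faisal}. Theorem~\ref{th:small} combines these ideas into a bound on all two-way quantum protocols, including those that use the hiding systems.

\section{Properties of states with little key}
\label{sec:zero}

The weight $\beta_k$ in \eqref{eq:split} cannot be increased.

\begin{theorem}
\label{th:test}
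For all $k\ge2$ and $\Delta>0$ there is $r(k,\Delta)>0$ such that, for every state $\rho$ and every $k$-dimensional privacy test $\Pi$ with a shield of any size,
\begin{equation}
\tr\Pi\rho\ge\beta_k+\Delta\ \Longrightarrow\ K_D(\rho)\ge r(k,\Delta).
\end{equation}
\end{theorem}

The proof combines advantage distillation \cite{Maurer,PH,TLR} with the summation over key values that gives $\beta_k$ in \cite{Blakaj}. Only the first version of \cite{Blakaj} was available to us, and it treats the certified family. Its revised version may overlap with Theorem~\ref{th:test} and Corollary~\ref{cor:two}. We claim no priority for these two statements and prove them to establish that our examples are extremal.

\begin{corollary}
\label{cor:dist}
For every $k\ge2$,
\begin{equation}
\lim_{\epsilon\to0^+}\ \inf_{K_D(\rho)\le\epsilon}\ \inf_{\gamma}\|\rho-\gamma\|_1=2(1-\beta_k),
\end{equation}
where $\gamma$ runs over private states with a $k\ot k$ key part, and the shields have any finite size.
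\end{corollary}

In particular, all key-undistillable states are at distance at least $2(1-\beta_k)$ from private states. This is about $0.79$ for $k=2$ and tends to $2$. The corresponding values in \cite{HCRS} are $0.041$ and $1/6$.

\begin{corollary}
\label{cor:two}
Let $\gamma$ be a private state with a $d\ot d$ key part.

(a) Suppose that LOCC on $\gamma^{\ot n}$ produces a state that passes a privacy test of dimension $M>4d^{2n}$ with probability at least $\frac12$. Then $K_D(\widetilde\sigma)\ge r'$, where $r'>0$ depends only on $d$, $n$ and $M$.

(b) If $K_D(\widetilde\sigma)=0$, then $K_D(\gamma)\le2\log d$.
\end{corollary}

Theorem~\ref{th:gap}(a) and Corollary~\ref{cor:two}(a) match. For large $d$, a single copy can give $d^{\,2-\eta}$ key values while $K_D(\widetilde\sigma)\to0$ at fixed $d$. With more than $4d^2$ key values this is impossible.

\section{Discussion}
\label{sec:disc}

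The key part of a private state can be worth more as a label for the shield than as a key. Reading its phase gives the bound \eqref{eq:new}, which can exceed \eqref{eq:old} by a factor arbitrarily close to two. This answers the optimality question of \cite{HCRS} in the negative. We do not claim that the maximum in Theorem~\ref{th:protocol} equals $K_D(\gamma)$ in general.

The characterization of irreducible states is not settled. By \eqref{eq:old}, irreducibility implies $K_D(\widetilde\sigma)=0$, and by Corollary~\ref{cor:two} this implies $K_D(\gamma)\le2\log d$. Theorem~\ref{th:gap} shows that the gap cannot be closed by a bound of the form $K_D(\gamma)\le\log d+\phi_d(K_D(\widetilde\sigma))$, where $\phi_d$ is independent of the shield and $\phi_d(x)\to0$ as $x\to0$. It remains open whether a reducible private state can have exactly key-undistillable $\widetilde\sigma$. By Theorem~\ref{th:protocol}, it would be enough to find a key-undistillable state with a decomposition like \eqref{eq:split} in which the private state has weight $\beta>e/k$.

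\onecolumngrid
\appendix

\section{Auxiliary facts used in the proofs}
\label{app:aux}

We use that $K_D$ does not increase under LOCC, that $K_D(\rho^{\ot N})=NK_D(\rho)$, and the following standard facts.

\emph{(A1) Classical form of a protocol} \cite{HHHO09}. Let $0<R<K_D(\rho)$ and let $\Psi$ purify $\rho$. For all large $n$ there is a protocol of local operations and public communication on $\Psi^{\ot n}$ with outputs $a,b\in\{1,\dots,M\}$, $M\ge2^{nR}$, such that
\begin{equation}
\Big\|\sum_{a,b}\proj{ab}\ot\xi_{ab}-\frac1M\sum_a\proj{aa}\ot\xi\Big\|_1\le\frac14 .
\label{eq:secure}
\end{equation}
Here $\xi_{ab}$ is the subnormalized state of the purifying systems and the transcript $t$, and $\xi$ is a state. The event $(t,a,b)$ has a product effect $A_{ta}\ot B_{tb}$ with $A_{ta},B_{tb}\ge0$, and $\sum_{t,a,b}A_{ta}\ot B_{tb}=I$.

\emph{(A2) Devetak--Winter bound} \cite{DW}. From independent copies of a state with classical $X$ and $Y$ and quantum $E$, key can be distilled at the rate $H(X|E)-H(X|Y)$.

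\emph{(A3) Uhlmann's theorem.} Let $\ket{\psi_0},\ket{\psi_1}$ be vectors on $SE$ with marginals $\xi_0,\xi_1$ on $E$. Then $\|\tr_E\ket{\psi_0}\bra{\psi_1}\|_1=\|\sqrt{\xi_0}\sqrt{\xi_1}\|_1$, and this root fidelity is the largest overlap of purifications of $\xi_0$ and $\xi_1$.

\emph{(A4) Entropy estimates.} We have $x\log(1/x)\le h(x)\le x\log(e/x)$ and $1-h(\frac{1-x}2)\ge x^2/(2\ln2)$ for $x\in[0,1]$. For $x\le\frac12$ we have $\sum_{j\le xN}\binom Nj\le2^{Nh(x)}$.

\section{Proofs from Section~\ref{sec:main}}
\label{app:main}

\begin{proof}[Proof of Theorem~\ref{th:protocol}]
In view of \eqref{eq:old} it is enough to prove \eqref{eq:new}. In the Fourier basis, $\ket{\Phi_z}=d^{-1/2}\sum_u\ket u\ket{z-u}$. So measuring the key part in this basis and announcing the outcomes turns $\gamma$ into $\check\gamma$. This proves \eqref{eq:new} when $H(p)=\log d$.

Otherwise fix $\delta>0$ with $H(p)+2\delta<\log d$. Choose $T\subseteq\mathbb Z_d^n$ with $|T|\le2^{n(H(p)+\delta)}$ and $p^{\ot n}(T)\to1$. Let the cells have size $d^s$, where $s=\lfloor n(1-(H(p)+2\delta)/\log d)\rfloor$, and let $c(u)$ be the cell of $u$.

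Let $u$ be uniform, let $z$ be independent of $u$ with distribution $p^{\ot n}$, and put $v=z-u$. For $z\in T$, step 2 returns $z$ unless $u+z'-z\in c(u)$ for some $z'\in T\setminus\{z\}$. For a uniformly random partition, each such $z'$ has this property with probability at most $d^{s-n}$. Hence some partition satisfies
\begin{equation}
\Pr[\hat z\ne z]\le1-p^{\ot n}(T)+|T|d^{s-n}\le1-p^{\ot n}(T)+2^{-n\delta}\longrightarrow0 .
\end{equation}
Let $\ket\phi$ purify $\sigma$, and write $V_z=V_{z_1}\ot\cdots\ot V_{z_n}$. If steps 1 and 2 are performed coherently, they produce
\begin{equation}
\ket\Omega=d^{-n/2}\sum_{u,z}\ket u\ket{z-u}\ket{c(u)}\ket{\hat z}\ot V_z\ket\phi^{\ot n}.
\end{equation}
Let $\ket{\Omega'}$ be the same vector with $z$ in place of $\hat z$. Terms with different $(u,z)$ are orthogonal, so $\langle\Omega'|\Omega\rangle=\Pr[\hat z=z]\to1$.

In $\ket{\Omega'}$, the announcement $(c,z)$ leaves the key part in the state $d^{-s/2}\sum_{u\in c}\ket u\ket{z-u}$. It leaves the shields in the subnormalized state $d^{s-n}V_z\sigma^{\ot n}V_z^\dagger$. After step 3 and after discarding $c$, the parties therefore hold a maximally entangled state of rank $d^s$ in a tensor product with $\check\gamma^{\ot n}$. The real output differs from this one by a vanishing amount in trace norm. Steps 4 and 5 cannot increase that difference, and they give the rate $\log d-H(p)-2\delta+K_D(\check\gamma)$. Now let $\delta\to0$.
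\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
We use Theorem~\ref{th:small}, which is proved independently in Appendix~\ref{app:shield}. Write $\rho=\rho_{k,m}$ and $\beta=\beta_k$, and let $\Pi$ be the test from \eqref{eq:split}. It commutes with $\rho$.

(b) In Example~\ref{ex:bell} take $\sigma=\rho$, $P_1=\Pi$, $P_0=I-\Pi$, and all other projectors zero. Then $H(p)=h(\beta)$. Whenever $z=1$ the shield is the private state $\gamma_{k,m}$, so $K_D(\check\gamma)\ge\beta\log k$. By Theorem~\ref{th:protocol} and (A4),
\begin{equation}
K_D(\gamma)-\log d\ge\beta\log k-h(\beta)\ge\beta\log\frac{k\beta}{e}.
\end{equation}
For $k=256$ we have $\beta=17/512$ and $k\beta/e=8.5/e>3$. The right-hand side then exceeds $\frac{17}{512}\log3>\frac1{20}$. By Theorem~\ref{th:small}, $K_D(\widetilde\sigma)=dK_D(\rho)\le\epsilon$ for large $m$.

(a) Since $\beta\ge1/(2\sqrt k)$, (A4) gives $\beta\log k/h(\beta)\ge\log k/\log(2e\sqrt k)$, which tends to $2$. So we can fix $k$ and $\delta\in(0,\beta)$ with
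\begin{equation}
\beta+\delta\le\tfrac12,\qquad(\beta-\delta)\log k>(2-\eta)\,h(\beta+\delta).
\label{eq:choice}
\end{equation}
Put $N=\lfloor\log d/h(\beta+\delta)\rfloor$ and $\sigma=\rho^{\ot N}$. For $b\in\{0,1\}^N$ let $\Pi_b$ be the tensor product with $\Pi$ where $b_j=1$ and $I-\Pi$ where $b_j=0$. By (A4), at most $d-1$ strings have weight $1\le|b|\le(\beta+\delta)N$. Give them distinct labels $z\ne0$ and set $P_z=\Pi_b$. Let $P_z=0$ for the unused nonzero labels, and let $P_0$ be the sum of the remaining $\Pi_b$. Let $\gamma$ be the state \eqref{eq:bell}.

Measuring the phase of one copy of $\gamma$ reveals $b$ whenever $z\ne0$. The shield is then a product of $N$ states, with $\gamma_{k,m}$ at the $|b|$ known positions where $b_j=1$. The weight $|b|$ is binomial with mean $\beta N$. So with a probability that tends to one as $d\to\infty$, uniformly in $m$, the parties obtain a perfect key with $M=k^{\lceil(\beta-\delta)N\rceil}$ values. By \eqref{eq:choice}, $\liminf_{d\to\infty}\log M/\log d>2-\eta$. This proves the single-copy claim and $K_D(\check\gamma)\ge(2-\eta)\log d$ for all large $d$. Since $H(p)\le\log d$, the rate \eqref{eq:new} is at least $K_D(\check\gamma)$. For fixed $d$ and large $m$, Theorem~\ref{th:small} gives $K_D(\widetilde\sigma)=dNK_D(\rho)\le\epsilon$.

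For the upper bound let $\hat\tau$ be the diagonal part of $\tau$. The state $U(\hat\tau\ot\pi)U^\dagger=\hat\tau\ot\pi$ is separable. The states $\tau$ and $\hat\tau$ commute. The ratio of their eigenvalues is $\sqrt k$ on $\ket\Phi$ and at most one on its complement. Using $\beta\le1/\sqrt k$, we get
\begin{equation}
E_r^\infty(\rho)\le D(\tau\|\hat\tau)\le\beta\log\sqrt k\le h(\beta),
\end{equation}
where $D$ is the relative entropy. Now \eqref{eq:oldup} gives $K_D(\gamma)\le\log d+Nh(\beta)\le2\log d$.
\end{proof}

\section{Proofs from Section~\ref{sec:shield}}
\label{app:shield}

We prove Theorem~\ref{th:small} after two lemmas. Let $E$ have the orthonormal basis $\ket0$, $\ket x$ for $x\in[k]$, and $\ket{x,y}$ for distinct $x,y\in[k]$. Put
\begin{equation}
\ket{\psi_{xx}}=\sqrt f\,\ket0+\sqrt{1-f}\,\ket x,\qquad\ket{\psi_{xy}}=f\ket{x,y}\quad(x\ne y).
\end{equation}
If $\ket\phi_{CC'E'}$ purifies $\pi$, then
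\begin{equation}
\ket\Psi=\kappa^{-1/2}\sum_{x,y}\ket{xy}_{XY}\ket{\psi_{xy}}_E\ot F_x\ket\phi
\end{equation}
purifies $\rho_{k,m}$. Eve holds $EE'$.

The hidden variable $\lambda$ takes $L=k+2^k$ values. It is either a point $x\in[k]$ or a subset $S\subseteq[k]$, and we distinguish a point from a one-element subset. Each value has a support $s_\lambda$ and a weight $w_\lambda\le1$:
\begin{equation}
s_x=\{x\},\quad w_x=1-f,\qquad\qquad s_S=S,\quad w_S=f^{|S|}(1-f)^{k-|S|}.
\end{equation}
The total weight of the $\lambda$ with $x,y\in s_\lambda$ is $1$ if $x=y$ and $f^2$ otherwise. Therefore
\begin{equation}
\sum_\lambda w_\lambda|s_\lambda|^2=\kappa .
\label{eq:norm}
\end{equation}

\begin{lemma}
\label{lem:lift}
There are Hermitian operators $E_\lambda$ on $E$ with $\sum_\lambda E_\lambda=I$, such that each $\ket{x,y}$ is an eigenvector of each $E_\lambda$, and
\begin{equation}
\Big\|\sum_\lambda g(\lambda)E_\lambda\ket{\psi_{xy}}\Big\|^2\le\sum_{\lambda:\ x,y\in s_\lambda}w_\lambda|g(\lambda)|^2
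\label{eq:lift}
\end{equation}
for all $x,y\in[k]$ and all complex functions $g$.
\end{lemma}

\begin{proof}
Let $\Ex$ be the expectation over a random subset $S$ with distribution $w_S$. Each point belongs to $S$ independently with probability $f$. So the functions
\begin{equation}
\varphi_0=1,\qquad\varphi_x(S)=\frac{1_{x\in S}-f}{\sqrt{f(1-f)}}\quad(x\in[k])
\end{equation}
are orthonormal. Define $E(g)=\sum_\lambda g(\lambda)E_\lambda$ by
\begin{align}
\bra iE(g)\ket j&=\Ex[g(S)\varphi_i\varphi_j]&&\text{for }i,j\in\{0,\dots,k\}\text{ with }i\ne j\text{ or }i=j=0,\\
\bra xE(g)\ket x&=g(x)-\sqrt{f/(1-f)}\;\Ex[g(S)\varphi_x]&&\text{for }x\in[k],\\
E(g)\ket{x,y}&=\Ex[g(S)\,|\,x,y\in S]\;\ket{x,y}&&\text{for }x\ne y,
\end{align}
with all other matrix elements zero. The map $g\mapsto E(g)$ is linear, $E(g)$ is real symmetric for real $g$, and $E(1)=I$.

For $x\ne y$, \eqref{eq:lift} is Jensen's inequality. For the vector $\psi_{yy}$, note that $\sqrt f\,\varphi_0+\sqrt{1-f}\,\varphi_y=1_{y\in S}/\sqrt f$. This gives
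\begin{equation}
\bra yE(g)\ket{\psi_{yy}}=\sqrt{1-f}\,g(y),\qquad
\bra iE(g)\ket{\psi_{yy}}=\sqrt f\;\Ex[g(S)\varphi_i\,|\,y\in S]\quad(i\ne y).
\end{equation}
The functions $\varphi_i$ with $i\ne y$ remain orthonormal conditionally on $y\in S$. By Bessel's inequality,
\begin{equation}
\|E(g)\psi_{yy}\|^2\le(1-f)|g(y)|^2+f\,\Ex\big[|g(S)|^2\,\big|\,y\in S\big],
\end{equation}
which is \eqref{eq:lift}.
\end{proof}

The $E_\lambda$ need not be positive. They only serve to define observables, which Eve can then measure.

Let $Q_\lambda=\sum_{x\in s_\lambda}\proj x$, and let $\Theta_x$ be the projector onto the standard maximally entangled vector of $C_xC_x'$. Define the positive operators
\begin{equation}
G_\lambda=\frac{w_\lambda}\kappa\,Q_\lambda\ot Q_\lambda\ot\pi,\qquad
\zeta=\frac{m^2}\kappa\sum_{x\ne y}\proj{xy}\ot\Theta_x\Theta_y\pi .
\end{equation}
We have $\tr\Theta_x\Theta_y\pi=m^{-4}$ and $\kappa\ge k$. Together with \eqref{eq:norm}, this gives
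\begin{equation}
\sum_\lambda\tr G_\lambda=1,\qquad\tr\zeta\le\frac k{m^2},\qquad\zeta\le\frac{m^2}k\,I_{XY}\ot\pi .
\label{eq:zeta}
\end{equation}
For a string $\bl=(\lambda_1,\dots,\lambda_n)$ write $E_\bl=E_{\lambda_1}\ot\cdots\ot E_{\lambda_n}$.

\begin{lemma}
\label{lem:moment}
Let $A\ge0$ and $B\ge0$ act on the systems of Alice and Bob in $n$ copies. Let $g$ be a real function of $\bl$, and put $O=\sum_\bl g(\bl)E_\bl$. Then
\begin{equation}
\bra\Psi^{\ot n}(A\ot B\ot O^2)\ket\Psi^{\ot n}\le\sum_\bl g(\bl)^2\,\tr\Big[(A\ot B^T)\bigotimes_{j=1}^n(G_{\lambda_j}+\zeta)\Big].
\label{eq:moment}
\end{equation}
\end{lemma}

\begin{proof}
Introduce a register with basis $\ket\lambda$ and the Hermitian operator
\begin{equation}
W=\sum_{\lambda,\mu}\ket\lambda\bra\mu\ot\tr_{EE'}\big[E_\lambda\proj\Psi E_\mu\big].
\end{equation}
With $\ket g=\sum_\bl g(\bl)\ket\bl$, the left-hand side of \eqref{eq:moment} equals
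\begin{equation}
\tr\big[W^{\ot n}(\proj g\ot A\ot B)\big]=\tr\big[(W^\Gamma)^{\ot n}(\proj g\ot A\ot B^T)\big],
\label{eq:pt}
\end{equation}
where $\Gamma$ transposes the systems of Bob. Since each $\ket{x,y}$ is an eigenvector of all the $E_\lambda$,
\begin{equation}
\kappa W=\sum_{x,y}R^{xy}\ot\proj{xy}\ot\pi+\sum_{x\ne y}T^{xy}\ot\ket{xx}\bra{yy}\ot F_xF_y\pi ,
\label{eq:W}
\end{equation}
where $R^{xy}_{\lambda\mu}=\bra{\psi_{xy}}E_\mu E_\lambda\ket{\psi_{xy}}$ and $T^{xy}_{\lambda\mu}=\bra{\psi_{yy}}E_\mu E_\lambda\ket{\psi_{xx}}$. Lemma~\ref{lem:lift} says that
\begin{equation}
0\le R^{xy}\le\sum_{\lambda:\ x,y\in s_\lambda}w_\lambda\proj\lambda\le I .
\end{equation}
By the Cauchy--Schwarz inequality it also gives $\|T^{xy}\|\le1$ in operator norm. Moreover $T^{yx}=(T^{xy})^\dagger$.

The first sum in \eqref{eq:W} is invariant under $\Gamma$, and it lies between $0$ and $\kappa\sum_\lambda\proj\lambda\ot G_\lambda$. Since $F_x^\Gamma=m\Theta_x$, the two terms of the second sum that belong to a pair $\{x,y\}$ are mapped by $\Gamma$ to
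\begin{equation}
\big(T^{xy}\ot\ket{xy}\bra{yx}+(T^{xy})^\dagger\ot\ket{yx}\bra{xy}\big)\ot m^2\Theta_x\Theta_y\pi .
\end{equation}
The first factor lies between $\pm I\ot(\proj{xy}+\proj{yx})$, and the second is positive. Summing over pairs gives
\begin{equation}
-G\le W^\Gamma\le G,\qquad G=\sum_\lambda\proj\lambda\ot(G_\lambda+\zeta).
\end{equation}
Put $G_\pm=(G\pm W^\Gamma)/2\ge0$. Then $G^{\ot n}-(W^\Gamma)^{\ot n}$ is twice the sum of all tensor products of $G_+$ and $G_-$ with an odd number of factors $G_-$, so it is positive. Since $\proj g\ot A\ot B^T\ge0$, we may replace $(W^\Gamma)^{\ot n}$ by $G^{\ot n}$ in \eqref{eq:pt} to get an upper bound. This is \eqref{eq:moment}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:small}]
Take a protocol as in (A1) with $M\ge2$. Put $A_t=\sum_aA_{ta}$ and $B_t=\sum_bB_{tb}$. Transposition preserves the identity, so
\begin{equation}
\sum_tA_t\ot B_t^T=I,\qquad\sum_{t,a}A_{ta}\ot B_{ta}^T\le I .
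\label{eq:complete}
\end{equation}

\emph{Step 1: Eve's observables.} On the systems of Alice let $\alpha_\lambda=(Q_\lambda+I_X/m)\ot\pi_C$ and $\alpha_\bl=\bigotimes_j\alpha_{\lambda_j}$. For each $t$ and $\bl$, order the key values $a$ by decreasing $\tr\alpha_\bl A_{ta}$, breaking ties in any way. Let $r_{t\bl}(a)\in\{1,\dots,M\}$ be the position of $a$. Then
\begin{equation}
r_{t\bl}(a)\,\tr\alpha_\bl A_{ta}\le\tr\alpha_\bl A_t .
\label{eq:rank}
\end{equation}
For $a\ne b$ let $O_{tab}$ be the sum of the $E_\bl$ with $r_{t\bl}(b)<r_{t\bl}(a)$. Since Eve knows $t$, the Hermitian operator $O_{ab}=\sum_t\proj t\ot O_{tab}$ acts on her systems. It satisfies $O_{ba}=I-O_{ab}$. We estimate from both sides the quantity
\begin{equation}
\Sigma=\sum_{a\ne b}\tr O_{ab}^2\,\xi_{aa}=\sum_{a<b}\big[\tr O_{ab}^2\,\xi_{aa}+\tr(I-O_{ab})^2\xi_{bb}\big].
\end{equation}

\emph{Step 2: Security makes $\Sigma$ large.} Let $\epsilon_a=\|\xi_{aa}-\xi/M\|_1$. By \eqref{eq:secure}, $\sum_a\epsilon_a\le\frac14$. If $P$ is the spectral projector of $O_{ab}$ for $[\frac12,\infty)$, then $O_{ab}^2\ge P/4$ and $(I-O_{ab})^2\ge(I-P)/4$. Hence
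\begin{equation}
\Sigma\ge\frac14\sum_{a<b}\Big(\frac1M-\epsilon_a-\epsilon_b\Big)\ge\frac{M-1}{16}\ge\frac M{32}.
\label{eq:lower}
\end{equation}

\emph{Step 3: The hidden variable makes $\Sigma$ small.} For $J\subseteq\{1,\dots,n\}$, let $G_{\bl,J}$ be the tensor product with $\zeta$ at the positions in $J$ and $G_{\lambda_j}$ at the other positions $j$. Apply Lemma~\ref{lem:moment} to each $O_{tab}$. For fixed $t$, $\bl$ and $a$, exactly $r_{t\bl}(a)-1$ values $b$ precede $a$. Therefore
\begin{equation}
\Sigma\le\sum_J\Sigma_J,\qquad\Sigma_J=\sum_{t,\bl,a}r_{t\bl}(a)\,\tr\big[(A_{ta}\ot B_{ta}^T)\,G_{\bl,J}\big].
\end{equation}
We bound $\Sigma_J$ in two ways. First, $r_{t\bl}\le M$ together with \eqref{eq:complete} and \eqref{eq:zeta} gives
\begin{equation}
\Sigma_J\le M\sum_\bl\tr G_{\bl,J}\le M\Big(\frac{Lk}{m^2}\Big)^{|J|}.
\label{eq:first}
\end{equation}
Second, define on the systems of Bob $\theta_\lambda=\kappa^{-1}w_\lambda Q_\lambda\ot\pi_{C'}$ and $\theta_*=k^{-1}m^3I_Y\ot\pi_{C'}$. Then $G_\lambda\le\alpha_\lambda\ot\theta_\lambda$, and \eqref{eq:zeta} gives $\zeta\le\alpha_\lambda\ot\theta_*$ for every $\lambda$. So $G_{\bl,J}\le\alpha_\bl\ot\theta_{\bl,J}$, where $\theta_{\bl,J}$ has $\theta_*$ at the positions in $J$ and $\theta_{\lambda_j}$ elsewhere. Using \eqref{eq:rank}, summing over $a$, and then using \eqref{eq:complete}, we get
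\begin{equation}
\Sigma_J\le\sum_{\bl,t}\tr(\alpha_\bl A_t)\,\tr(\theta_{\bl,J}B_t^T)=\sum_\bl\tr\alpha_\bl\;\tr\theta_{\bl,J}.
\end{equation}
The last sum factorizes over the positions. By \eqref{eq:norm}, a position outside $J$ contributes $\kappa^{-1}\sum_\lambda w_\lambda|s_\lambda|(|s_\lambda|+k/m)\le1+k/m$. A position in $J$ contributes $m^3\sum_\lambda(|s_\lambda|+k/m)\le2Lkm^3$. Thus
\begin{equation}
\Sigma_J\le(1+k/m)^n(2Lkm^3)^{|J|}.
\label{eq:second}
\end{equation}
Take the geometric mean of \eqref{eq:first} and \eqref{eq:second} with weights $\frac45$ and $\frac15$, and sum over $J$:
\begin{equation}
\Sigma\le M^{4/5}\Big(1+\frac km\Big)^{n/5}\sum_J\Big(\frac{2Lk}m\Big)^{|J|}\le M^{4/5}e^{3nLk/m}.
\label{eq:upper}
\end{equation}

Comparing \eqref{eq:lower} with \eqref{eq:upper} gives $\log M\le25+15(\log e)\,nLk/m$. Divide by $n$ and let $n\to\infty$. Since $15\log e<22$, the theorem follows.
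\end{proof}

\section{Proofs from Section~\ref{sec:zero}}

For a state $\rho$ with a key part and a shield, write $\rho_{ij,i'j'}=\bra{ij}\rho\ket{i'j'}$ for its blocks and $q_{ij}=\tr\rho_{ij,ij}$.

\begin{lemma}
\label{lem:ad}
For every $\delta>0$ there is $r(\delta)>0$ such that $K_D(\rho)\ge r(\delta)$ whenever, for some $i\ne j$,
\begin{equation}
\|\rho_{ii,jj}\|_1\ge(q_{ii}q_{jj}q_{ij}q_{ji})^{1/4}+\delta .
\end{equation}
\end{lemma}

\begin{proof}
Put $x=\|\rho_{ii,jj}\|_1$, so that $\delta\le x\le\frac12$. The parties measure the key parts in blocks of $2\ell$ copies. Each assigns the bit $0$ to the string $i^\ell j^\ell$ and the bit $1$ to the string $j^\ell i^\ell$, and publicly rejects all other strings. Call their bits $X$ and $Y$. Each of the two accepted outcomes with $X=Y$ has probability $a=(q_{ii}q_{jj})^\ell$. Each of the two with $X\ne Y$ has probability $b=(q_{ij}q_{ji})^\ell$.

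By (A3) and multiplicativity, Eve's normalized states for the two outcomes with $X=Y$ have root fidelity $\varphi=x^{2\ell}/a$. Give her $X\oplus Y$, and replace these two states by purifications with overlap $\varphi$. This can only help her. Conditionally on acceptance, (A4) then gives
\begin{equation}
H(X|E)\ge\frac a{a+b}\Big[1-h\Big(\frac{1-\varphi}2\Big)\Big]\ge\frac a{a+b}\,\frac{\varphi^2}{2\ln2},\qquad
H(X|Y)=h\Big(\frac b{a+b}\Big)\le\frac b{a+b}\log\frac eb .
\end{equation}
A block is accepted with probability $2(a+b)$. By (A2), the key per block is at least $y/\ln2-2b\log(e/b)$, where $y=a\varphi^2=x^{4\ell}/a$ lies in $[\delta^{4\ell},1]$.

Put $u=(1-\delta)^4$. The hypothesis gives $(ab)^{1/(4\ell)}\le x-\delta\le(1-\delta)x$, so $b\le yu^\ell$. The function $t\log(e/t)$ increases on $[0,1]$. Hence the key per block is at least
\begin{equation}
y\Big[\frac1{\ln2}-2u^\ell\log\frac e{(\delta^4u)^\ell}\Big].
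\end{equation}
For some $\ell$ that depends only on $\delta$, the bracket is at least one. So $r(\delta)=\delta^{4\ell}/(2\ell)$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:test}]
Let $q=\sum_iq_{ii}$. The Cauchy--Schwarz inequality and the inequality of arithmetic and geometric means give
\begin{equation}
\sum_{i\ne j}(q_{ii}q_{jj}q_{ij}q_{ji})^{1/4}\le\Big(\sum_{i\ne j}\sqrt{q_{ii}q_{jj}}\Big)^{1/2}\Big(\sum_{i\ne j}\sqrt{q_{ij}q_{ji}}\Big)^{1/2}\le\sqrt{(k-1)q(1-q)} .
\end{equation}
Writing $q=(1+\cos t)/2$ shows that $q+\sqrt{(k-1)q(1-q)}\le(1+\sqrt k)/2=k\beta_k$. If the hypothesis of Lemma~\ref{lem:ad} fails for all pairs with $\delta=\Delta/k$, then
\begin{equation}
\tr\Pi\rho\le\frac1k\sum_{i,j}\|\rho_{ii,jj}\|_1\le\beta_k+(k-1)\delta<\beta_k+\Delta .
\end{equation}
So $r(k,\Delta)=r(\Delta/k)$ works.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dist}]
Let $K_D(\rho)<r(k,\Delta)$, and let $\Pi$ be the test of $\gamma$. By Theorem~\ref{th:test}, $\|\rho-\gamma\|_1\ge2\tr\Pi(\gamma-\rho)>2(1-\beta_k-\Delta)$. Conversely, \eqref{eq:split} gives $\|\rho_{k,m}-\gamma_{k,m}\|_1=2(1-\beta_k)$, and $K_D(\rho_{k,m})\to0$ as $m\to\infty$ by Theorem~\ref{th:small}.
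\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
(a) The state $\hat\gamma$ is the average of the $d$ states obtained from $\gamma$ by applying the powers of $\sum_i\omega^i\proj i_A$. One of these is $\gamma$, so $\hat\gamma^{\ot n}\ge d^{-n}\gamma^{\ot n}$. When the same protocol is run on $\hat\gamma^{\ot n}$, its output therefore passes the test with probability at least $\frac12d^{-n}>M^{-1/2}\ge\beta_M$. By Theorem~\ref{th:test},
\begin{equation}
nK_D(\hat\gamma)\ge r\big(M,\tfrac12d^{-n}-\beta_M\big)>0 .
\end{equation}
Finally, $\hat\gamma$ is obtained from $\widetilde\sigma$ by choosing $i$ at random in public and keeping only $\sigma_i$. Hence $K_D(\widetilde\sigma)\ge K_D(\hat\gamma)$.

(b) If $K_D(\gamma)>2\log d$, then the hypothesis of (a) holds for all large $n$, and so $K_D(\widetilde\sigma)>0$.
\end{proof}

\end{document}
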